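\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Higher-order small-mass approximations]{Higher-order approximations in the small-mass limit:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birrell and Wehr constructed a hierarchy of equations whose $\ell$th member approximates the position of a Langevin particle of mass $m$, with state-dependent matrix drag and noise, to order $m^{\ell/2}$. We give a short, self-contained proof of their theorem. The difference of two velocity processes solves a damped equation of the same form as the velocity itself, so a single energy inequality supplies all the required bounds, both at fixed times and uniformly in time. No fundamental solution or stochastic convolution is estimated, and the first-order limit is proved along the way. We obtain the full $L^p$ result for bounded forces and the full result in probability for unbounded forces.
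\end{abstract}
\maketitle

\section{Introduction}

A particle of mass $m$ subject to a force $F$, a constant drag $\gamma>0$, and white noise is described by the stochastic differential equation (SDE)
\begin{align}\label{model}
dq^m_t=v^m_t\,dt,\qquad m\,dv^m_t=\bigl(F(q^m_t)-\gamma v^m_t\bigr)dt+\sigma\,dW_t.
\end{align}
When $m$ is small the velocity relaxes quickly, and the position is close to the solution of a first-order equation. This approximation goes back to Smoluchowski \cite{Smol} and Kramers \cite{Kramers}; see \cite{Nelson} for the classical theory.

If the drag depends on the position, the limiting equation contains an additional, noise-induced drift. The limit was established for general matrix coefficients in \cite{HMVW}, for unbounded coefficients in \cite{HHV}, on manifolds in \cite{BHVW}, and for Hamiltonian systems, with $L^p$ rates, in \cite{BW18}. Recent work includes a derivation by hypocoercivity for equilibrium dynamics \cite{Blassel}, estimates uniform in time \cite{XZ}, and a central limit theorem for the error \cite{LXYZ}.

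Birrell and Wehr \cite{BW} constructed strong approximations of every order in $m$. The purpose of this paper is to simplify the proof of their error bounds, for which we know of no proof besides the original one. The hierarchy and the theorems are theirs.

\subsection{The Langevin System}\label{sec:system}

In terms of the scaled velocity $z^m_t=\sqrt m\,v^m_t$, the general system is
\begin{align}
dq^m_t&=\frac1{\sqrt m}z^m_t\,dt,\label{q_eq}\\
dz^m_t&=-\frac1m\Gamma(t,q^m_t)z^m_t\,dt+\frac1{\sqrt m}F(t,q^m_t)\,dt+\frac1{\sqrt m}\sigma(t,q^m_t)\,dW_t.\label{z_eq}
\end{align}
Here $0<m\le1$, the processes $q^m$ and $z^m$ take values in $\R^n$, and $W$ is a $k$-dimensional Wiener process for a filtration $(\mathcal F_t)$ satisfying the usual conditions. The matrix $\Gamma$, called $\tilde\gamma$ in \cite{BW}, need not be symmetric, and so can include a magnetic field. The following conditions are in force throughout.
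\begin{enumerate}
\item $\Gamma$ is $C^3$, and there is $\lambda>0$ with $\xi\cdot\Gamma(t,q)\xi\ge\lambda|\xi|^2$ for all $t,q,\xi$.
\item $F$ and $\sigma$ are continuous and locally Lipschitz in $q$, uniformly for $t$ in compact sets.
\item The initial data are $\mathcal F_0$-measurable, $q^m_0=q_0$ does not depend on $m$, and $|z^m_0|$ is bounded by a constant independent of $m$.
\end{enumerate}
We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|X\|_p=E[|X|^p]^{1/p}$. Repeated indices are summed, and stochastic integrals are It\^o integrals. Constants $C$ may change from line to line but never depend on $m$.

\subsection{The Approximation Hierarchy: Established Results}\label{sec:prior}

Define the following functions of $(t,q)$:
\begin{gather}
G^{ab}_{jl}=\int_0^\infty(e^{-\zeta\Gamma})_{ja}(e^{-\zeta\Gamma})_{lb}\,d\zeta,\qquad
H^{iab}=\partial_{q^l}(\Gamma^{-1})^{ij}\,G^{ab}_{jl},\label{H_def}\\
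S^i=H^{iab}(\sigma\sigma^T)_{ab},\qquad \tilde b=\Gamma^{-1}F+S,\qquad\tilde\sigma=\Gamma^{-1}\sigma.\label{S_def}
\end{gather}
The vector field $S$ is the noise-induced drift. For a continuous semimartingale $N$, consider the forced equation
\begin{align}\label{forced}
x_t=q_0+\int_0^t\tilde b(s,x_s)\,ds+\int_0^t\tilde\sigma(s,x_s)\,dW_s+N_t.
\end{align}
Its solution for $N=0$ is the homogenized process $q_t$. The hierarchy of \cite{BW} starts from $q^{1,m}=q$, and $q^{\ell+1,m}$ solves \req{forced} with $N=\sqrt m\,R^m[q^{\ell,m}]$. The remainder map $R^m$ is recalled in Definition \ref{def:R}. For bounded coefficients, the main theorem of \cite{BW} states that, for all $T,p,\epsilon>0$,
\begin{align}\label{rates}
\sup_{t\le T}\|q^m_t-q^{\ell,m}_t\|_p=O(m^{\ell/2}),\qquad
\Bigl\|\sup_{t\le T}|q^m_t-q^{\ell,m}_t|\Bigr\|_p=O(m^{\ell/2-\epsilon}).
\end{align}

The main difficulty is to show that the velocity $z^m[y]$ generated by a prescribed path $y$ depends on $y$ in a Lipschitz manner as $m\to0$. In \cite{BW} this velocity is expressed through a random fundamental matrix. The kernel of the resulting stochastic convolution is not adapted, so the convolution is rewritten as in \cite{BHVW}, and the difference of two velocities splits into eight terms. These are estimated once for each norm in \req{rates}, the second time with the help of an $m$-dependent partition of $[0,T]$. The remainder bounds and the Gronwall argument are also needed twice, and the case $\ell=1$ is taken from \cite{BW18}.

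\subsection{Summary of the New Proof}

We prove \req{rates} in Theorem \ref{thm:main}, and its version for unbounded forces in Theorem \ref{thm:prob}. The simplification has two sources.
\begin{enumerate}
\item We work with the differential equation for $z^m[y]$. Both $z^m[y]$ and $z^m[y]-z^m[y']$ solve equations of the form
\[
dw_t=\frac1m(f_t-A_tw_t)\,dt+\frac1{\sqrt m}g_t\,dW_t
\]
with $A$ coercive. It\^o's formula for $|w|^p$ bounds $w$ in both norms (Lemma \ref{lem:key}).
\item We treat the two estimates in \req{rates}, for all $p$ and $\epsilon$ together, as one property of a family of processes. Every operation used to build the hierarchy respects this property, so one induction suffices.
\end{enumerate}

The individual techniques are familiar. Energy estimates for the true velocity appear in \cite{HMVW}, in \cite[Section 3]{BW18}, and in \cite{LXYZ}. In averaging theory, dissipativity is routinely used to compare fast processes at two frozen values of the slow variable; see, for example, \cite[Lemma 3.3]{CLR}. Controlling a supremum by a high moment is the device behind Kolmogorov's continuity criterion. We derive the remainder by the corrector method \cite{PS}, with essentially the same linear and quadratic correctors as \cite{LXYZ}. Our contribution is to show that these tools replace the technical core of \cite{BW}. Apart from elementary stochastic calculus, we use only the textbook facts in Appendix \ref{app:tools}.

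Section \ref{sec:outline} illustrates the idea. Section \ref{sec:bounded} contains the proof for bounded forces, and Section \ref{sec:unbounded} treats unbounded forces.

\section{The Argument in a Simplified Setting}\label{sec:outline}

This section is motivation and is not used later. Take $n=k=1$, let $\Gamma=\gamma$ be constant, and let $F(q)$ and $\sigma(q)$ be bounded and Lipschitz. Then
\[
dq^m_t=\gamma^{-1}F(q^m_t)\,dt+\gamma^{-1}\sigma(q^m_t)\,dW_t-\sqrt m\,\gamma^{-1}dz^m_t.
\]
Thus $R^m_t[y]=\gamma^{-1}(z^m_0-z^m_t[y])$, where $z^m[y]$ solves \req{z_eq} with $y$ in place of $q^m$. For $w=z^m[y]-z^m[y']$, It\^o's formula gives
\begin{align*}
m\frac d{dt}E[w_t^2]&=-2\gamma E[w_t^2]+2\sqrt m\,E\bigl[w_t(F(y_t)-F(y'_t))\bigr]+E\bigl[(\sigma(y_t)-\sigma(y'_t))^2\bigr]\\
&\le-\gamma E[w_t^2]+CE[(y_t-y_t')^2].
\end{align*}
The factor $m$ only sets the speed of relaxation. Since $w_0=0$, we get $\sup_t\|w_t\|_2\le C\sup_t\|y_t-y'_t\|_2$. Hence $\sqrt m\,R^m$ has Lipschitz constant $O(\sqrt m)$, and by Gronwall's inequality each level of the hierarchy gains a factor $\sqrt m$.

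For a state-dependent drag, $y-y'$ is also multiplied by powers of the velocity. These products cause no difficulty if all moments are tracked at once.

\section{Convergence of the Hierarchy for Bounded Forcing}\label{sec:bounded}

In this section we fix $T>0$ and assume the following.

\begin{assumption}\label{ass:bounded}
On every strip $[0,T']\times\R^n$:
\begin{enumerate}
\item $F$ and $\sigma$ are bounded, and Lipschitz in $q$ uniformly in $t$;
\item $\partial_q^\nu\Gamma$ is bounded for $0\le|\nu|\le3$, and $\partial_q^\nu\partial_t\Gamma$ is bounded for $0\le|\nu|\le2$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite{BW} imply these; see Appendix \ref{app:assump}.

\subsection{The Remainder Map}

Set $h^i(t,q,z)=H^{iab}(t,q)z_az_b$. With $D_q$ and $D_z$ denoting Jacobian matrices, define
\begin{align}\label{P_def}
P_0=\Gamma^{-1}z+\sqrt m\,h,\qquad P_1=\partial_tP_0+(D_qh)z+(D_zh)F,\qquad P_2=(D_zh)\sigma.
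\end{align}
These are polynomials in $z$ of degree at most three, and $P_0$ is $C^2$. By the chain rule (Lemma \ref{lem:reg}), their coefficients, as well as $\tilde b$ and $\tilde\sigma$, are bounded and Lipschitz in $q$, uniformly in $t\le T$ and $m\le1$.

\begin{definition}\label{def:R}
For a continuous semimartingale $y$, let $z=z^m[y]$ solve the linear equation
\begin{align}\label{zy_eq}
dz_t=-\frac1m\Gamma(t,y_t)z_t\,dt+\frac1{\sqrt m}F(t,y_t)\,dt+\frac1{\sqrt m}\sigma(t,y_t)\,dW_t,\qquad z_0=z^m_0.
\end{align}
With $\Xi_t=(t,y_t,z^m_t[y])$, define the continuous semimartingale
\begin{align}\label{R_def}
R^m_t[y]=P_0(\Xi_0)-P_0(\Xi_t)+\int_0^tP_1(\Xi_s)\,ds+\int_0^tP_2(\Xi_s)\,dW_s.
\end{align}
\end{definition}

This is the map of \cite[Definition 3.7]{BW}. There $z^m[y]$ is given by the variation of constants formula for \req{zy_eq}, and $dR^m[y]$ is written as a sum of seven terms. The first and sixth make up $-dP_0$, the fifth is $P_2\,dW$, and the other four make up $P_1\,dt$.

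\begin{lemma}\label{lem:fixed}
The position $q^m$ solves \req{forced} with $N=\sqrt m\,R^m[q^m]$.
\end{lemma}

\begin{proof}
Fix $(t,q)$ and let $Q^i(z)=\partial_{q^l}(\Gamma^{-1})^{ij}z_jz_l$. By \req{H_def},
\[
h(e^{-s\Gamma}z)=\int_s^\infty Q(e^{-\zeta\Gamma}z)\,d\zeta.
\]
Differentiating at $s=0$ gives $(D_zh)\Gamma z=Q$.

By uniqueness, $z^m=z^m[q^m]$. Apply It\^o's formula to $P_0(t,q^m_t,z^m_t)$. Since $q^m$ has finite variation, the only second-order term comes from $D_z^2h$, and it equals $m^{-1/2}S\,dt$ by \req{S_def}. Thus
\[
dP_0=\Bigl(\partial_tP_0+\frac{Q}{\sqrt m}+(D_qh)z^m+\frac S{\sqrt m}\Bigr)dt+\bigl(\Gamma^{-1}+\sqrt m\,D_zh\bigr)dz^m.
\]
Substitute \req{z_eq}. The term $-m^{-1/2}(D_zh)\Gamma z^m\,dt$ cancels $m^{-1/2}Q\,dt$, and $m^{-1}z^m\,dt=m^{-1/2}dq^m$. What remains is
\[
dP_0=P_1\,dt+P_2\,dW+\frac1{\sqrt m}\bigl(\tilde b\,dt+\tilde\sigma\,dW-dq^m\bigr),
\]
which is the assertion.
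\end{proof}

\subsection{Bounds and Lipschitz Estimates}

All processes below are families indexed by $m\in(0,1]$; we often suppress the index.

\begin{definition}\label{def:O}
Let $\alpha\ge0$. A family $X$ of continuous adapted processes belongs to $\cO_\alpha$ if, for every $p\ge2$ and $\epsilon>0$, there is $C$ such that for all $m\in(0,1]$
\begin{align}\label{O_def}
\sup_{t\le T}\|X_t\|_p\le Cm^\alpha,\qquad\Bigl\|\sup_{t\le T}|X_t|\Bigr\|_p\le Cm^{\alpha-\epsilon}.
\end{align}
An $\mathcal F_0$-measurable random variable is regarded as a process constant in time.
\end{definition}

In this notation, our goal is $q^m-q^{\ell,m}\in\cO_{\ell/2}$.

\begin{lemma}\label{lem:rules}
The following rules hold.
\begin{enumerate}
\item[(a)] $\cO_\alpha$ is closed under sums. If $X\in\cO_\alpha$, $Y\in\cO_\beta$, and $Z$ is continuous and adapted with $|Z|\le C|X||Y|$, then $Z\in\cO_{\alpha+\beta}$.
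\item[(b)] If $X\in\cO_\alpha$, then $X_0$, $\int_0^\cdot X\,ds$, and $\int_0^\cdot X\,dW$ belong to $\cO_\alpha$.
\item[(c)] If $x,x'$ solve \req{forced} with forcings $N,N'$, and $N-N'\in\cO_\alpha$, then $x-x'\in\cO_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the triangle and Cauchy--Schwarz inequalities, and part (b) from the standard bound \req{BDG}.

For (c), write $x-x'=I+(N-N')$, where $I$ is the difference of the integral terms. The function $u(t)=E[\sup_{s\le t}|I_s|^p]$ is finite because $\tilde b$ and $\tilde\sigma$ are bounded. Since they are also Lipschitz, \req{BDG} gives
\[
u(t)\le C\int_0^tE[|x_s-x'_s|^p]\,ds\le Cm^{\alpha p}+C\int_0^tu(s)\,ds.
\]
By Gronwall's inequality $u(T)\le Cm^{\alpha p}$. Hence $I\in\cO_\alpha$, and so $x-x'\in\cO_\alpha$.
\end{proof}

The next lemma is the only estimate that involves the fast time scale.

\begin{lemma}\label{lem:key}
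Let $A$ be a continuous adapted matrix process with $\xi\cdot A_t\xi\ge\lambda|\xi|^2$ for all $\xi$, and suppose that
\begin{align}\label{w_eq}
dw_t=\frac1m(f_t-A_tw_t)\,dt+\frac1{\sqrt m}g_t\,dW_t.
\end{align}
If $w_0,f,g\in\cO_\alpha$, then $w\in\cO_\alpha$.
\end{lemma}

\begin{proof}
Dividing $w,f,g$ by $m^\alpha$, we may assume $\alpha=0$. For $p\ge2$, It\^o's formula and Young's inequality give
\begin{align}
d|w|^p&\le\frac pm\Bigl(-\lambda|w|^p+|w|^{p-1}|f|+\frac{p-1}2|w|^{p-2}|g|^2\Bigr)dt+dM\notag\\
&\le\frac1m\bigl(\rho-\lambda|w|^p\bigr)dt+dM,\label{energy}
\end{align}
where the inequalities compare the drifts, and
\[
\rho=C(|f|^p+|g|^p),\qquad M_t=\frac p{\sqrt m}\int_0^t|w_s|^{p-2}w_s\cdot g_s\,dW_s.
\]
By hypothesis, $\sup_{t\le T}E[\rho_t]\le C$. Integrate \req{energy} with the factor $e^{\lambda t/m}$ and take expectations, stopping the local martingale and using Fatou's lemma. For $t\le T$ this yields
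\begin{align}\label{fixed_time}
E[|w_t|^p]\le E[|w_0|^p]+\frac1m\int_0^te^{-\lambda(t-s)/m}E[\rho_s]\,ds\le C,
\end{align}
which is the first bound in \req{O_def}.

Since \req{fixed_time} holds for every exponent, Doob's inequality and the Cauchy--Schwarz inequality give
\[
E\Bigl[\sup_{t\le T}M_t^2\Bigr]\le\frac{4p^2}m\int_0^TE\bigl[|w_s|^{2p-2}|g_s|^2\bigr]ds\le\frac Cm.
\]
Now integrate \req{energy} again, this time discarding the damping term:
\[
E\Bigl[\sup_{t\le T}|w_t|^p\Bigr]\le E[|w_0|^p]+\frac1m\int_0^TE[\rho_s]\,ds+E\Bigl[\sup_{t\le T}|M_t|\Bigr]\le\frac Cm.
\]
The power of $m$ lost here does not depend on $p$. Given $p$ and $\epsilon$, apply this bound with the exponent $r=\max\{p,1/\epsilon\}$ to get
\[
\Bigl\|\sup_{t\le T}|w_t|\Bigr\|_p\le\Bigl\|\sup_{t\le T}|w_t|\Bigr\|_r\le Cm^{-1/r}\le Cm^{-\epsilon}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:R}
Let $y,y'$ be families of continuous semimartingales. Then $R^m[y]\in\cO_0$. If $y-y'\in\cO_\alpha$, then $R^m[y]-R^m[y']\in\cO_\alpha$.
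\end{lemma}

\begin{proof}
Write $z=z^m[y]$ and $z'=z^m[y']$. The process $z$ solves \req{w_eq} with $A=\Gamma(t,y)$ and with the bounded data $z^m_0$, $f=\sqrt m\,F(t,y)$, $g=\sigma(t,y)$. By Lemma \ref{lem:key}, $z\in\cO_0$. Likewise $z'\in\cO_0$.

The difference $w=z-z'$ solves \req{w_eq} with the same $A$, with $w_0=0$, and with
\begin{align*}
f&=\bigl(\Gamma(t,y')-\Gamma(t,y)\bigr)z'+\sqrt m\bigl(F(t,y)-F(t,y')\bigr),\\
g&=\sigma(t,y)-\sigma(t,y').
\end{align*}
Here $|f|+|g|\le C(1+|z'|)|y-y'|$. If $y-y'\in\cO_\alpha$, then $f,g\in\cO_\alpha$ by Lemma \ref{lem:rules}(a), and Lemma \ref{lem:key} gives $z-z'\in\cO_\alpha$.

Each $P_j$ has degree at most three in $z$, with bounded Lipschitz coefficients. Therefore
\begin{align*}
|P_j(t,y,z)|&\le C(1+|z|)^3,\\
|P_j(t,y,z)-P_j(t,y',z')|&\le C(1+|z|+|z'|)^3\bigl(|y-y'|+|z-z'|\bigr).
\end{align*}
By Lemma \ref{lem:rules}(a), the first process is in $\cO_0$ and the second is in $\cO_\alpha$. Both claims now follow from \req{R_def} and Lemma \ref{lem:rules}(b).
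\end{proof}

\subsection{The Hierarchy and Its Convergence}

\begin{theorem}[{Birrell and Wehr \cite[Theorem 3.8]{BW}}]\label{thm:main}
Let Assumption \ref{ass:bounded} hold. Let $q^{1,m}=q$ solve \req{forced} with $N=0$, and for $\ell\ge1$ let $q^{\ell+1,m}$ solve it with $N=\sqrt m\,R^m[q^{\ell,m}]$. Then $q^m$ and all the $q^{\ell,m}$ are continuous semimartingales on $[0,\infty)$. For every integer $\ell\ge1$ and all $T,p,\epsilon>0$, as $m\to0$,
\begin{align*}
\sup_{t\in[0,T]}E\bigl[|q^m_t-q^{\ell,m}_t|^p\bigr]^{1/p}&=O(m^{\ell/2}),\\
E\Bigl[\sup_{t\in[0,T]}|q^m_t-q^{\ell,m}_t|^p\Bigr]^{1/p}&=O(m^{\ell/2-\epsilon}).
\end{align*}
\end{theorem}

\begin{proof}
The coefficients of the Langevin system and of \req{forced} are locally Lipschitz with linear growth, so all the processes exist globally (Appendix \ref{app:tools}).

By Lemma \ref{lem:fixed}, $q^m$ solves \req{forced} with forcing $\sqrt m\,R^m[q^m]$. This forcing is in $\cO_{1/2}$ by Lemma \ref{lem:R}, so $q^m-q^{1,m}\in\cO_{1/2}$ by Lemma \ref{lem:rules}(c).

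Suppose that $q^m-q^{\ell,m}\in\cO_{\ell/2}$. By Lemma \ref{lem:R}, the forcings of $q^m$ and $q^{\ell+1,m}$ differ by
\[
\sqrt m\,\bigl(R^m[q^m]-R^m[q^{\ell,m}]\bigr)\in\cO_{(\ell+1)/2}.
\]
Lemma \ref{lem:rules}(c) gives $q^m-q^{\ell+1,m}\in\cO_{(\ell+1)/2}$. This proves both estimates for all $\ell$ and all $p\ge2$. For $p<2$, use $\|\cdot\|_p\le\|\cdot\|_2$.
\end{proof}

\section{The Case of Unbounded Forcing}\label{sec:unbounded}

The second theorem of \cite{BW} follows by the cutoff method of \cite{HHV}, which is also the route taken in \cite{BW18,BW}. We include a complete proof. Assumption \ref{ass:bounded} is now replaced by the following.

\begin{assumption}\label{ass:unbounded}
\mbox{}
\begin{enumerate}
\item $\Gamma$ and $\sigma$ are bounded, and $F=-\nabla_qV+F_0$ with $V(t,q)$ of class $C^2$.
\item For some constants $c_0,c_1$, the function $U=c_0+c_1|q|^2+V$ satisfies $U\ge1+|q|^2$ and
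\[
|\partial_tV|+|\nabla_qV|+|\nabla_q^2V|+|F_0|^2+|\nabla_q\Gamma|^2\le CU.
\]
\end{enumerate}
\end{assumption}

\begin{theorem}[{Birrell and Wehr \cite[Theorem 4.1]{BW}}]\label{thm:prob}
Under Assumption \ref{ass:unbounded}, the processes $q^m$ and $q^{\ell,m}$, defined as in Theorem \ref{thm:main}, are continuous semimartingales on $[0,\infty)$. For every integer $\ell\ge1$ and all $T,\delta,\epsilon>0$,
\begin{align}\label{prob}
\lim_{m\to0}P\Bigl(\sup_{t\le T}|q^m_t-q^{\ell,m}_t|>\delta m^{\ell/2-\epsilon}\Bigr)=0.
\end{align}
\end{theorem}

\begin{proof}
Global existence is proved in Appendix \ref{app:explosion}. Fix $r>1$ and a smooth, compactly supported $\chi:\R^n\to[0,1]$ with $\chi=1$ on $\{|q|\le r+1\}$. The coefficients
\[
\hat\Gamma=\chi\Gamma+(1-\chi)\lambda I,\qquad\hat F=\chi F,\qquad\hat\sigma=\chi\sigma
\]
satisfy the conditions of Section \ref{sec:system} and Assumption \ref{ass:bounded}. Mark with a hat all objects built from them, using the original initial data. Let $\tau_m$ be the first time at which one of $\hat q^m,\hat q^{1,m},\dots,\hat q^{\ell,m}$ has norm at least $r$.

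By local uniqueness, $q^m=\hat q^m$ and $q^{1,m}=\hat q^{1,m}$ up to $\tau_m$. Suppose that $q^{j,m}=\hat q^{j,m}$ up to $\tau_m$ for some $j<\ell$. Definition \ref{def:R} shows that $R^m[q^{j,m}]=\hat R^m[\hat q^{j,m}]$ up to $\tau_m$, and local uniqueness gives $q^{j+1,m}=\hat q^{j+1,m}$ up to $\tau_m$. Hence the probability in \req{prob} is at most
\[
P\Bigl(\sup_{t\le T}|\hat q^m_t-\hat q^{\ell,m}_t|>\delta m^{\ell/2-\epsilon}\Bigr)+P(\tau_m\le T).
\]
The first term tends to zero by Markov's inequality and Theorem \ref{thm:main}, applied with $\epsilon/2$. The same theorem shows that each of the processes defining $\tau_m$ converges to $\hat q$ in probability, uniformly on $[0,T]$. Therefore
\[
\limsup_{m\to0}P(\tau_m\le T)\le P\Bigl(\sup_{t\le T}|\hat q_t|\ge r-1\Bigr)=P\Bigl(\sup_{t\le T}|q_t|\ge r-1\Bigr),
\]
where the equality again follows from local uniqueness. Let $r\to\infty$.
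\end{proof}

\section{Discussion}

All orders of the approximation, in both norms, come from the energy inequality \req{energy}. Keeping its damping term gives the estimate at fixed times. Discarding that term costs one power of $m$ in the $p$th moment of the supremum, and this is the origin of the $\epsilon$ in \req{rates}. Since only differences of positions are estimated, the moment assumption on $q_0$ made in \cite{BW} is not needed.

Birrell and Wehr ask whether their method extends to other singular limits, and they point to the lack of an explicit formula for the fast variable as an obstacle \cite[Section 5]{BW}. The proof of Lemma \ref{lem:key} uses the drift only through the bound $w\cdot(f-Aw)\le|w||f|-\lambda|w|^2$. A bound of this form also holds for differences of solutions when the drag is nonlinear and strongly monotone. A hierarchy in that setting would still require sufficiently regular correctors to replace $P_0$, and we have not constructed them.

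\appendix

\section{Assumptions and Regularity of the Coefficients}\label{app:assump}

In \cite{BW} the coefficients have the form
\[
\Gamma_{ij}=\gamma_{ij}+\partial_{q^j}\psi_i-\partial_{q^i}\psi_j,\qquad F=-\partial_t\psi-\nabla_qV+\tilde F,
\]
where $\gamma\in C^3$ is symmetric with eigenvalues at least $\lambda$, $\psi\in C^4$, and $V\in C^2$. The functions $\tilde F$ and $\sigma$ are continuous and at least locally Lipschitz in $q$, uniformly on compact time intervals. The initial momentum satisfies $|mv^m_0|^2\le Cm$. The conditions of Section \ref{sec:system} follow.

The hypotheses of \cite[Appendix A]{BW} impose the bounds in Assumption \ref{ass:bounded}(2) on both $\gamma$ and $\nabla_q\psi$. They also make each of $\partial_t\psi$, $\nabla_qV$, $\tilde F$, and $\sigma$ bounded and Lipschitz in $q$ on strips. Thus they imply Assumption \ref{ass:bounded}. Similarly, \cite[Assumption 4.1]{BW} implies our Assumption \ref{ass:unbounded}, with $F_0=\tilde F-\partial_t\psi$ and $U=1+|q|^2+\tilde V$. Here $\tilde V=a+b|q|^2+V$ is the non-negative function appearing there.

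\begin{lemma}\label{lem:reg}
Under the conditions of Section \ref{sec:system}, $\Gamma^{-1}$ and $G$ are bounded and $C^3$, so $H$ and $P_0$ are $C^2$. Under Assumption \ref{ass:bounded}, the functions $\tilde b$, $\tilde\sigma$ and the coefficients of $P_0,P_1,P_2$ are bounded and Lipschitz in $q$, uniformly in $t\le T$ and $m\le1$.
\end{lemma}

\begin{proof}
Coercivity gives $|\Gamma^{-1}\xi|\le|\xi|/\lambda$ and $|e^{-\zeta\Gamma}\xi|\le e^{-\lambda\zeta}|\xi|$, so $\Gamma^{-1}$ and $G$ are bounded. As a map on matrices, $G:B\mapsto\int_0^\infty e^{-\zeta\Gamma}Be^{-\zeta\Gamma^T}d\zeta$ is the inverse of $B\mapsto\Gamma B+B\Gamma^T$. Hence $\Gamma^{-1}$ and $G$ are smooth functions of the matrix $\Gamma$ on the open set where its symmetric part is positive definite.

Under Assumption \ref{ass:bounded}, the values of $\Gamma$ on a strip lie in a compact subset of this open set. By the chain rule, $\Gamma^{-1}$ and $G$ satisfy the derivative bounds in Assumption \ref{ass:bounded}(2). Consequently
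\[
\Gamma^{-1},\quad\partial_t\Gamma^{-1},\quad H,\quad\partial_tH,\quad\nabla_qH
\]
are bounded and have bounded first derivatives in $q$. Each function in the second assertion is a sum of products of entries of these, entries of $F$ and $\sigma$, and $\sqrt m$.
\end{proof}

\section{Standard Facts from Stochastic Calculus}\label{app:tools}

Let $X,Y$ be continuous adapted processes and let $p\ge2$. H\"older's inequality and the Burkholder--Davis--Gundy inequality \cite[Chapter 3, Theorem 3.28]{KS} give, for $t\le T$,
\begin{align}\label{BDG}
E\Bigl[\sup_{s\le t}\Bigl|\int_0^sX_r\,dr+\int_0^sY_r\,dW_r\Bigr|^p\Bigr]\le C\int_0^tE\bigl[|X_r|^p+|Y_r|^p\bigr]dr.
\end{align}
The constant depends only on $p$, $T$, and the dimensions.

Next consider an equation
\[
x_t=J_t+\int_0^tb(s,x_s)\,ds+\int_0^tc(s,x_s)\,dW_s,
\]
where $J$ is a continuous semimartingale and $b,c$ are continuous and locally Lipschitz in $x$, uniformly on compact time intervals. We use the following facts; see \cite[Chapter V]{Protter} for globally Lipschitz coefficients, from which the local statements follow by the usual truncation and stopping.
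\begin{enumerate}
\item There is a unique maximal solution, a continuous semimartingale on $[0,\tau)$. If the explosion time $\tau$ is finite, the solution is unbounded on $[0,\tau)$.
\item If $b,c$ have linear growth in $x$, uniformly on compact time intervals, then $\tau=\infty$ almost surely.
\item (Local uniqueness.) Suppose that the coefficients of two such equations agree on an open set, and that their terms $J$ agree up to a stopping time. Then the solutions agree until that time or the first exit of either solution from the set, whichever comes first.
\end{enumerate}

\section{Non-Explosion for Unbounded Forcing}\label{app:explosion}

We use the Lyapunov function method \cite{Khas}, with the same function for the hierarchy as in \cite{BW}, up to an additive constant.

\begin{lemma}
Under Assumption \ref{ass:unbounded}, neither $(q^m,z^m)$ nor any $q^{\ell,m}$ explodes.
\end{lemma}

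\begin{proof}
Let $X$ be a maximal solution with explosion time $\tau$. It suffices to find an It\^o process $\mathcal E\ge1+|X|^2/2$ on $[0,\tau)$ whose drift is at most $\kappa_t\mathcal E_t$, where $\kappa$ is continuous and adapted on all of $[0,\infty)$. Indeed, the process
\[
Y_t=\exp\Bigl(-\int_0^t\kappa_s\,ds\Bigr)\mathcal E_t/\mathcal E_0
\]
is then a non-negative local supermartingale on $[0,\tau)$ with $Y_0=1$. Stopping and the maximal inequality give $P(\sup_{t<\tau}Y_t>K)\le1/K$ for all $K>0$. Thus $X$ is almost surely bounded on $[0,\tau)$ when $\tau<\infty$, which forces $\tau=\infty$.

Since $\Gamma^{-1}$, $G$, and $\sigma$ are bounded, $|S|\le C|\nabla_q\Gamma|$. Assumption \ref{ass:unbounded} therefore gives
\begin{align}\label{U_bounds}
|F+\nabla_qU|+|S|\le C\sqrt U,\qquad|\partial_tU|+|\nabla_qU|+|\nabla_q^2U|\le CU.
\end{align}

For the Langevin system take $\mathcal E=U(t,q^m)+|z^m|^2/2$. Its drift is
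\[
\partial_tU+\frac{z^m\cdot(F+\nabla_qU)}{\sqrt m}-\frac{z^m\cdot\Gamma z^m}m+\frac{|\sigma|^2}{2m}\le\frac Cm\mathcal E.
\]

Now let $x$ solve \req{forced} with $dN=\mu_t\,dt+\eta_t\,dW_t$, where $\mu,\eta$ are continuous and adapted on $[0,\infty)$. Take $\mathcal E=U(t,x)$. Because $\Gamma$ is bounded, $\xi\cdot\Gamma^{-1}\xi\ge\lambda|\Gamma^{-1}\xi|^2\ge\lambda'|\xi|^2$ for some $\lambda'>0$. Writing $F=-\nabla_qU+(F+\nabla_qU)$ and using \req{U_bounds}, we find
\[
\nabla_qU\cdot\tilde b\le-\lambda'|\nabla_qU|^2+C|\nabla_qU|\sqrt U\le CU.
\]
The drift of $\mathcal E$ is thus at most
\[
\partial_tU+\nabla_qU\cdot(\tilde b+\mu_t)+\tfrac12|\nabla_q^2U|\,|\tilde\sigma+\eta_t|^2\le C\bigl(1+|\mu_t|+|\eta_t|^2\bigr)\mathcal E_t.
\]
So $x$ exists for all time and is an It\^o process with continuous adapted coefficients. Since $P_0$ is $C^2$, It\^o's formula shows that $\sqrt m\,R^m[x]$ is again a forcing of the form just considered. Induction on $\ell$, starting from $N=0$, completes the proof.
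\end{proof}

\end{document}
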